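# Fast rates for Gaussian support vector machines from one rounding and one Chernoff bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the learning rates of Steinwart and Scovel for support vector machines (SVMs) with hinge loss and Gaussian kernels, with and without offset. It covers every Tsybakov noise exponent and every finite geometric noise exponent, and it replaces their factor $n^\varepsilon$ by a power of $\log n$. The remaining clause of their theorem, on an infinite geometric noise exponent and a constant kernel width, is false as stated. We give a counterexample and recover the claimed rate with slowly shrinking widths.

## 1. Introduction

Steinwart and Scovel [11, Theorem 2.8] showed that Gaussian SVMs can learn at rates approaching $n^{-1}$ without any smoothness of the underlying distribution. Their proof uses interpolation spaces, Talagrand's inequality, local Rademacher averages and an iterative bound on the norm of the SVM solution. The purpose of this work is to derive the theorem from the exponential series, a Gaussian integral and Markov's inequality.

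We first fix the setting. Let $X$ be the closed unit ball of $\mathbb R^d$, let $Y:=\{-1,1\}$, and let $P$ be a Borel probability measure on $X\times Y$ with marginal $P_X$. We fix a measurable version of $\eta(x):=P(y=1\mid x)$. A training set $T$ consists of $n$ independent samples from $P$, and $\mathbb E_T$ is the average over $T$. With $\operatorname{sign}0:=1$, the *classification risk* of a measurable $f:X\to\mathbb R$ is
$$\mathcal R_P(f):=P(\operatorname{sign}f(x)\ne y).$$
Its infimum over $f$ is the *Bayes risk* $\mathcal R_P$. We seek bounds on $\mathcal R_P(f_T)-\mathcal R_P$, where $f_T$ is the decision function of the SVM.

Two simplifications of [11] are known. Both clip the decision function to $[-1,1]$, an idea found in [1, 2]. The first, due to Steinwart, Hush and Scovel [10] and developed in [7, Chapters 7 and 8] and [3], removes the iteration and improves the exponent, but keeps Talagrand's inequality and Rademacher averages. The second, used for example in [15, 16, 5], works with uniform covering numbers and is the simplest route we know. It needs a variance bound, Bernstein's inequality for a comparison function, and a uniform ratio-type inequality for the SVM solution. It also imports a covering number theorem for Gaussian kernels.

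Our proof descends from the second approach and shortens both its probabilistic and its analytic part. We compare the SVM directly with a smoothed Bayes classifier through their correlations with the labels. One exponential moment then does the work of the three probabilistic steps. The covering number theorem is replaced by a single rounding of power series coefficients, which truncates and discretizes at once and also absorbs the offset. The only result we import about kernels is the description of a reproducing kernel Hilbert space (RKHS) by a feature map. The ingredients have precedents, which are credited where they occur.

Section 2 contains the definitions and results. Sections 3, 4 and 5 prove one lemma each, and Section 6 combines them. Section 7, which the proof of the rates does not use, gives the counterexample.

## 2. Definitions and main results

### 2.1. RKHSs and SVMs

We write $L:=1+\log n$ and $\operatorname{clip}(v):=\max\{-1,\min\{1,v\}\}$. Let $H_\sigma$ be the RKHS on $X$ of
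$$k_\sigma(x,x'):=e^{-\sigma^2|x-x'|^2},$$
and denote its norm by $\|\cdot\|$. We use the following standard fact [7, Theorem 4.21].

**(F)** *Let $E$ be a real Hilbert space and let $\Phi:X\to E$ satisfy $k_\sigma(x,x')=\langle\Phi(x),\Phi(x')\rangle$. Then $H_\sigma$ consists of the functions $f=\langle c,\Phi(\cdot)\rangle$ with $c\in E$, and $\|f\|$ is the least norm of a vector $c$ representing $f$.*

In particular, $\|f\|_\infty\le\|f\|$. The *SVM with offset* returns $f_T=f+b$, where $(f,b)\in H_\sigma\times\mathbb R$ is any minimizer of
$$\lambda\|f\|^2+\mathbb E_T\max\{0,\,1-y(f(x)+b)\}. \tag{1}$$
The *SVM without offset* does the same with $b=0$. In both cases comparison with $(0,0)$ gives $\lambda\|f\|^2\le1$, so
$$\|f\|\le\sqrt n\qquad\text{whenever }\lambda\ge1/n. \tag{2}$$

### 2.2. Rounding

Up to a small error, a clipped SVM solution belongs to a short list that does not depend on $T$.

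**Lemma 2.1.** *For $n\ge1$ and $\sigma\ge1$ there is a finite set $\mathcal G$ of measurable functions $X\to[-1,1]$ with*
$$\log|\mathcal G|\le4(30\sigma)^dL^{d+1}$$
*such that, whenever $\|f\|\le\sqrt n$ and $b\in\mathbb R$, some $g\in\mathcal G$ satisfies $\|\operatorname{clip}(f+b)-g\|_\infty\le(2^d+1)/n$.*

### 2.3. The noise assumptions

Put $w:=|2\eta-1|$ and $s:=\operatorname{sign}(2\eta-1)$, so that $\mathbb E(y\mid x)=w(x)s(x)$. For measurable $g:X\to[-1,1]$ define
$$\mathcal E(g):=\int w\,|s-g|\,dP_X=\mathbb E_P\,y\big(s(x)-g(x)\big).$$
This is the excess hinge risk of $g$. Where $\operatorname{sign}f\neq s$ we have $|s-\operatorname{clip}f|\ge1$, which gives Zhang's inequality [17]:
$$\mathcal R_P(f)-\mathcal R_P=\int_{\{\operatorname{sign}f\ne s\}}w\,dP_X\le\mathcal E(\operatorname{clip}f). \tag{3}$$

**Definition 2.2** ([12, 11]). $P$ has *Tsybakov noise exponent* $q\in[0,\infty]$ if there are $C_0>0$ and $t_0\in(0,1)$ such that $P_X(w\le t)\le C_0t^q$ for $0<t\le t_0$, where $t^\infty:=0$. We set
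$$\kappa:=\frac{q+1}{q+2}\in[\tfrac12,1],\qquad\text{with }\kappa:=1\text{ for }q=\infty.$$

Let $X_1:=\{\eta>\frac12\}$ and $X_{-1}:=\{\eta<\frac12\}$. For $x\in X_y$, $y\in Y$, let $\tau_x$ be the distance from $x$ to $X\setminus X_y$, which is $\infty$ if that set is empty. Where $\eta(x)=\frac12$, put $\tau_x:=0$.

**Definition 2.3** ([11]). $P$ has *geometric noise exponent* $\alpha\in(0,\infty)$ if, for some constant $C_\alpha$,
$$\int w(x)\,e^{-\tau_x^2/t}\,dP_X(x)\le C_\alpha t^{\alpha d/2},\qquad t>0. \tag{4}$$
It has geometric noise exponent $\infty$ if it has every finite one.

We denote by $A(\sigma)$ the left side of (4) at $t=4/\sigma^2$. Thus (4) gives $A(\sigma)\le2^{\alpha d}C_\alpha\sigma^{-\alpha d}$. This quantity controls the approximation error.

**Lemma 2.4.** *For $n\ge1$ and $\sigma\ge1$ there is an $f_0\in H_\sigma$ with*
$$\|f_0\|_\infty\le1,\qquad\|f_0\|^2\le(4\sigma L)^d,\qquad\mathcal E(f_0)\le2^{1+d/2}\big(A(\sigma)+1/n\big).$$

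### 2.4. Learning rates

Each of the following statements holds for both SVMs and for every choice of minimizer. "With probability at least $p$" means on a measurable set of $P^n$-measure at least $p$, so the bounds hold in outer probability as well.

**Theorem 2.5.** *Let $P$ have Tsybakov noise exponent $q\in[0,\infty]$. There is a $C=C(d,C_0,t_0)$ such that for all $n\ge1$, $\lambda\ge1/n$, $\sigma\ge1$ and $\xi\ge1$, with probability at least $1-e^{-\xi}$,*
$$\mathcal R_P(f_T)-\mathcal R_P\le C\left(\lambda(\sigma L)^d+A(\sigma)+\Big(\frac{\sigma^dL^{d+1}+\xi}{n}\Big)^{\kappa}\right). \tag{5}$$

The next result contains [11, Theorem 2.8] for all finite $\alpha$, with the same tuning parameters.

**Theorem 2.6.** *Let $P$ have Tsybakov noise exponent $q\in[0,\infty]$ and geometric noise exponent $\alpha\in(0,\infty)$. Let $\beta>0$ satisfy*
$$\frac1\beta\ge\frac1\kappa+\frac1\alpha, \tag{6}$$
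*and take $\lambda_n:=n^{-\beta(\alpha+1)/\alpha}$ and $\sigma_n:=n^{\beta/(\alpha d)}$. There is a $C$ such that for all $n\ge1$ and $\xi\ge1$, with probability at least $1-e^{-\xi}$,*
$$\mathcal R_P(f_T)-\mathcal R_P\le C\,\xi\,(1+\log n)^{d+1}n^{-\beta}.$$
*In particular, for every $\varepsilon>0$ the bound $C_\varepsilon\xi^2n^{-\beta+\varepsilon}$ holds for the exponent of Steinwart and Scovel,*
$$\beta=\begin{cases}\dfrac{\alpha}{2\alpha+1},&\alpha\le\dfrac{q+2}{2q},\\[2ex]\dfrac{2\alpha(q+1)}{2\alpha(q+2)+3q+4},&\text{otherwise,}\end{cases} \tag{7}$$
*where fractions are read as limits for $q=0$ and $q=\infty$.*

**Remark 2.7.** Equality in (6) gives a better exponent than (7) when $q>0$. This improvement is already known for clipped SVMs without offset; see [10], [7, Chapter 8] and, with logarithmic factors, [3].

For $\alpha=\infty$, [11, Theorem 2.8] asserts the rate $n^{-\kappa+\varepsilon}$ with $\lambda_n=n^{-\kappa}$ and any constant $\sigma>2\sqrt d$. The argument there lets $\alpha\to\infty$ and treats $C_\alpha$ as independent of $\alpha$, which Definition 2.3 does not provide. The assertion itself fails.

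**Proposition 2.8.** *For every $d\ge1$ there are a distribution $P$ with $q=\alpha=\infty$ and a constant $c>0$ with the following property. If $\sigma>0$ is fixed and $1/n\le\lambda_n\to0$, then with probability tending to one*
$$\mathcal R_P(f_T)-\mathcal R_P\ge c\,e^{-\sqrt{2\log n+3}}.$$

This lower bound decays more slowly than every power of $n$. The claimed rate does hold if $\sigma$ grows slowly, and also under the extra hypothesis used implicitly in [11].

**Theorem 2.9.** *Let $P$ have Tsybakov noise exponent $q\in[0,\infty]$ and geometric noise exponent $\infty$. Let $\lambda_n:=n^{-\kappa}$ and $\varepsilon>0$. Assume one of the following:*

1. *$\sigma_n=n^{\varepsilon/(2d)}$;*
2. *$\sigma_n$ is the least positive integer with $A(\sigma_n)\le1/n$, a choice independent of $\varepsilon$;*
3. *$\sigma_n=\sigma\ge1$ is constant, and $C_\alpha$ in (4) can be chosen independently of $\alpha$.*

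*Then there is a $C$ such that for all $n\ge1$ and $\xi\ge1$, with probability at least $1-e^{-\xi}$, we have $\mathcal R_P(f_T)-\mathcal R_P\le C\xi n^{-\kappa+\varepsilon}$.*

## 3. Proof of Lemma 2.1

Local expansions on cubes were used to bound Gaussian covering numbers by van der Vaart and van Zanten [13, Lemma 4.5]. The functions $\phi_\nu$ below come from [9] and serve the same purpose in [4, 8].

*Proof.* Partition $\mathbb R^d$ into half-open cubes of side $1/(4\sigma)$. At most $(10\sigma)^d$ of them meet $X$. Fix one, with center $z$. For $\nu\in\mathbb N_0^d$ put, in multi-index notation,
$$\phi_\nu(x):=e^{-|u|^2/2}\frac{u^\nu}{\sqrt{\nu!}},\qquad u:=\sqrt2\,\sigma(x-z).$$
Expanding $e^{\langle u,u'\rangle}$ shows that $k_\sigma(x,x')=\sum_\nu\phi_\nu(x)\phi_\nu(x')$. By (F), every $f$ with $\|f\|\le\sqrt n$ can therefore be written on $X$ as
$$f=\sum_\nu c_\nu\phi_\nu,\qquad\sum_\nu c_\nu^2\le n. \tag{8}$$

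Round each $c_\nu$ toward zero to a multiple $m_\nu2^{|\nu|}/n$, with $m_\nu\in\mathbb Z$. On the cube we have $|u_i|\le1/4$ and hence $|\phi_\nu|\le4^{-|\nu|}$. So the rounding changes $f$ there by at most
$$\frac1n\sum_\nu2^{-|\nu|}=\frac{2^d}n.$$
Moreover $|m_\nu|\le n^{3/2}2^{-|\nu|}$. Thus $m_\nu=0$ outside the set $\{\nu:|\nu|\le\frac32\log_2n\}$, which has at most $(3L)^d$ elements.

Since $\|f\|_\infty\le\sqrt n$, truncating $b$ to $[-\sqrt n-1,\sqrt n+1]$ leaves $\operatorname{clip}(f+b)$ unchanged. After this truncation, round $b$ toward zero to a multiple of $1/n$.

Let $g$ be the clipped sum of the rounded offset and the function obtained by rounding $f$ on every cube. Clipping is $1$-Lipschitz, so $g$ has the required accuracy. It is specified by at most $(30\sigma L)^d+1$ integers, each of which takes at most $5n^{3/2}\le e^{2L}$ values. Let $\mathcal G$ be the set of all such $g$. ∎

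## 4. Proof of Lemma 2.4

As in [11, Section 4.1], we smooth an extension of the Bayes classifier. The extension is defined by unions of balls; compare [3].

*Proof.* Put $r_x:=\min\{\tau_x/2,L\}$, and for $y\in Y$ let $U_y\subset\mathbb R^d$ be the union of the open balls $B(x,r_x)$ over $x\in X_y$. The open sets $U_1$ and $U_{-1}$ are disjoint, because $x\in X_1$ and $x'\in X_{-1}$ satisfy
$$|x-x'|\ge\max\{\tau_x,\tau_{x'}\}\ge r_x+r_{x'}.$$
Let $h:=\mathbf 1_{U_1}-\mathbf 1_{U_{-1}}$, let $\rho(u):=(2\sigma^2/\pi)^{d/2}e^{-2\sigma^2|u|^2}$, and let $f_0$ be the restriction of $h*\rho$ to $X$. Since $\rho$ is a probability density, $\|f_0\|_\infty\le1$.

Completing the square gives
$$\int_{\mathbb R^d}\rho(x-z)\rho(x'-z)\,dz=(\sigma^2/\pi)^{d/2}k_\sigma(x,x').$$
Apply (F) with $\Phi(x):=(\pi/\sigma^2)^{d/4}\rho(x-\cdot)\in L_2(\mathbb R^d)$. As $h$ vanishes outside $[-2L,2L]^d$, we obtain $f_0\in H_\sigma$ and
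$$\|f_0\|^2\le(\sigma^2/\pi)^{d/2}\|h\|_{L_2}^2\le(4\sigma L)^d.$$

Finally, if $w(x)>0$, then $h=s(x)$ on $B(x,r_x)$. Since $\int e^{\sigma^2|u|^2}\rho(u)\,du=2^{d/2}$, Markov's inequality gives
$$|f_0(x)-s(x)|\le2\int_{|u|\ge r_x}\rho(u)\,du\le2^{1+d/2}e^{-\sigma^2r_x^2}\le2^{1+d/2}\Big(e^{-\sigma^2\tau_x^2/4}+\frac1n\Big).$$
Integration against $w\,dP_X$ completes the proof. ∎

## 5. The estimation error

The next lemma is the whole probabilistic part of the proof. Splitting according to whether $w\le t$ is the usual way to use Tsybakov's condition [12]. The use of exponential moments for fast rates is studied in general in [14].

**Lemma 5.1.** *Let $P$ have Tsybakov noise exponent $q$. Let $\mathcal G$ be a nonempty finite set of measurable functions $X\to[-1,1]$, and let $f_0:X\to[-1,1]$ be measurable. For $\xi>0$ put $\delta:=(\log|\mathcal G|+\xi)/n$. With probability at least $1-e^{-\xi}$, every $g\in\mathcal G$ satisfies*
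$$\mathcal E(g)\le3\mathcal E(f_0)+2\,\mathbb E_T\,y(f_0-g)+(2C_0+8/t_0)\,\delta^\kappa. \tag{9}$$

*Proof.* If $\delta>1$, the left side is at most $2$ and the right side is at least $4$. So assume $\delta\le1$, and put $t:=t_0\delta^{1-\kappa}$ and $\theta:=t/4$. By Definition 2.2, $t\,P_X(w\le t)\le C_0\delta^\kappa$, also when $q=\infty$.

Fix $g\in\mathcal G$ and let $D:=y(g(x)-f_0(x))$. Then $|D|\le2$ and $\mathbb E_PD=\mathcal E(f_0)-\mathcal E(g)$. Pointwise,
$$2\theta D^2\le t|D|\le w|s-g|+w|s-f_0|+2t\,\mathbf 1_{\{w\le t\}}.$$
Using $e^v\le1+v+v^2$ for $|v|\le1$, we get
$$\mathbb E_Pe^{\theta D}\le1+\theta M\le e^{\theta M},\qquad M:=\tfrac32\mathcal E(f_0)-\tfrac12\mathcal E(g)+C_0\delta^\kappa.$$
By independence and Markov's inequality,
$$P^n\big(\mathbb E_TD>M+\delta/\theta\big)\le e^{-n\delta}=e^{-\xi}/|\mathcal G|.$$
Since $\delta/\theta=4\delta^\kappa/t_0$, the inequality $\mathbb E_TD\le M+\delta/\theta$ is exactly (9). A union bound over $\mathcal G$ finishes the proof. ∎

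## 6. Proof of the learning rates

*Proof of Theorem 2.5.* Take $\mathcal G$ from Lemma 2.1 and $f_0$ from Lemma 2.4, and let $T$ belong to the event of Lemma 5.1. Put $\bar f:=\operatorname{clip}f_T$. The hinge loss of $f_T$ is at least $1-y\bar f$, and the hinge loss of $f_0$ equals $1-yf_0$. Comparing the minimizer of (1) with $(f_0,0)$ therefore gives
$$\mathbb E_T\,y(f_0-\bar f)\le\lambda\|f_0\|^2.$$
By (2) and Lemma 2.1, some $g\in\mathcal G$ is uniformly within $(2^d+1)/n$ of $\bar f$. Replacing $g$ by $\bar f$ in (9) costs at most three times this amount. With (3) we obtain
$$\mathcal R_P(f_T)-\mathcal R_P\le\mathcal E(\bar f)\le3\mathcal E(f_0)+2\lambda\|f_0\|^2+\frac{3(2^d+1)}n+\Big(2C_0+\frac8{t_0}\Big)\Big(\frac{\log|\mathcal G|+\xi}n\Big)^\kappa.$$
Inserting the bounds of Lemmas 2.1 and 2.4, and using $1/n\le n^{-\kappa}$, yields (5). ∎

*Proof of Theorem 2.6.* By (6) and $\kappa\le1$ we have $\lambda_n\ge1/n$, so Theorem 2.5 applies. Its three terms are controlled by
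$$\lambda_n\sigma_n^d=n^{-\beta},\qquad A(\sigma_n)\le2^{\alpha d}C_\alpha n^{-\beta},\qquad(\sigma_n^d/n)^\kappa=n^{-\kappa(1-\beta/\alpha)}\le n^{-\beta},$$
where the last inequality is (6). Since $\sigma_n^dL^{d+1}+\xi\le2\xi\sigma_n^dL^{d+1}$, the first assertion follows. The two exponents in (7) have reciprocals
$$2+\frac1\alpha\qquad\text{and}\qquad\frac1\kappa+\frac{3q+4}{2q+2}\cdot\frac1\alpha,$$
so both satisfy (6). ∎

*Proof of Theorem 2.9.* By (5) it suffices to show that $\sigma_n^d=O(n^{\varepsilon/2})$ and $A(\sigma_n)=O(1/n)$. In cases 1 and 2 this follows from (4) with $\alpha=2/\varepsilon$. In case 3, let $\alpha\to\infty$ in (4) with $t=1/2$. The integral vanishes, so $P_X$-almost surely $w(x)=0$ or $\tau_x=\infty$. Hence $A(\sigma)=0$. ∎

## 7. Proof of Proposition 2.8

The poor approximation properties of a fixed Gaussian kernel are well known [6]. Here we need a lower bound on the classification risk itself, and we obtain it by counting sign changes.

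*Proof.* Let $e_1$ be the first unit vector. Give the point $z_j:=e_1/j$, $j\ge1$, the label $(-1)^j$ and the mass $p_j$. Here $p_1:=3/4$ and $p_j:=ce^{-\sqrt j}$ for $j\ge2$, with $c$ chosen so that the masses sum to one. There is no label noise, so $q=\infty$ and $\mathcal R_P=0$.

The open balls $B(z_j,1/(4j^2))$ are disjoint. Choose $\eta$ constant on each of them within $X$, and equal to $1/2$ elsewhere. Then $\tau_{z_j}\ge1/(4j^2)$. For every $a>0$ we have $e^{-v}\le K_av^{-a}$ on $(0,\infty)$ with some constant $K_a$. The left side of (4) is therefore at most
$$K_a\,t^a\sum_jp_j(4j^2)^{2a}.$$
The series converges for every $a$, so $P$ has geometric noise exponent $\infty$.

Let $n\ge2$, put $m:=\lceil\log n\rceil$, and write $F(v):=f_T(ve_1)$ with $f_T=f+b$. The expansion (8) is valid for every $\sigma>0$ and every center. Taking $z=0$ and using (2) and the Cauchy–Schwarz inequality, we see that $F$ extends to an entire function with
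$$|F(v)-b|\le\sqrt n\,e^{2\sigma^2|v|^2},\qquad v\in\mathbb C.$$
Cauchy's estimate on circles of radius $e$ gives
$$\sup_{[0,1]}\frac{|F^{(m)}|}{m!}\le\sqrt n\,e^{32\sigma^2}e^{-m}\le\frac{e^{32\sigma^2}}{\sqrt n}. \tag{10}$$

Suppose that $f_T$ classifies $z_2,\dots,z_{2m+1}$ correctly. Then $F$ has a zero in each of the $m$ disjoint intervals $(\frac1{2i+1},\frac1{2i}]$, $1\le i\le m$. By the remainder formula for polynomial interpolation at these zeros, $\sup_{[0,1]}|F|$ is at most the left side of (10). For large $n$ this is at most $1/4$, so the minimum of (1) is at least $3/4$.

On the other hand, $-k_\sigma(z_1,\cdot)$ has norm $1$, hinge loss $0$ at $z_1$, and hinge loss at most $2$ elsewhere. The minimum of (1) is thus at most $\lambda_n+2N/n$, where $N$ is the number of samples not located at $z_1$. This quantity tends to $1/2$ in probability.

Hence, with probability tending to one, one of $z_2,\dots,z_{2m+1}$ is misclassified. In that case
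$$\mathcal R_P(f_T)\ge p_{2m+1}\ge ce^{-\sqrt{2\log n+3}}.\qquad∎$$
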